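\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcounter{num}[section]
\renewcommand{\thenum}{\arabic{section}.\arabic{num}}
\newcommand{\Head}[1]{\par\medskip\refstepcounter{num}{\bf #1 \thenum\ }}
\newcommand{\Note}{\par\medskip\refstepcounter{num}{\it Note \thenum\ }}
\newcommand{\Sec}[1]{\par\bigskip\refstepcounter{section}{\bf \arabic{section}. #1}\par\nopagebreak\medskip}
\newcommand{\Proof}{\par\smallskip{\bf Proof. }}
\newcommand{\Z}{{\mathbb Z}}

\title{On additive shifts of multiplicative subgroups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We give a short, self-contained proof of the theorem of I.D.~Shkredov and I.V.~Vyugin on intersections of $k$ additive shifts of a multiplicative subgroup of a prime field. Stepanov's construction is not used. The theorem follows from one estimate for the number of roots of a Wronskian, applied twice. The argument also weakens the hypotheses slightly and lowers the constant from $4(k+1)$ to $3k/2+1$.
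}

\Sec{Introduction.}

Fix a prime $p$ and a subgroup $R$ of the multiplicative group $\Z_p^*$ of the field $\Z_p=\Z/p\Z$. Unless $R$ is very large, it has few elements in common with its additive shifts. A.~Garcia and J.F.~Voloch \cite{GV} showed that
$$
|R\cap(R+\mu)|\le 4|R|^{2/3}
$$
whenever $\mu\ne0$ and $|R|<(p-1)/((p-1)^{1/4}+1)$. D.R.~Heath--Brown and S.V.~Konyagin \cite{HBK} obtained an averaged form of this estimate by the method of S.A.~Stepanov \cite{St}, and I.D.~Shkredov and I.V.~Vyugin \cite{SV} passed from one shift to several. We prove the main theorem of \cite{SV} in the following form.

\Head{Theorem}\label{t:main}
{\it Let $k\ge1$, let $\mu_1,\dots,\mu_k\in\Z_p^*$ be distinct, and let $Q\subseteq\Z_p^*$ be a union of cosets of a subgroup $R\subseteq\Z_p^*$. Suppose that
\begin{equation}\label{f:hyp}
|Q|<\bigl((|R|/k)^{\frac1{2k}}-1\bigr)^{2k+1},\qquad p>(k+1)|R|\,|Q|^{\frac1{2k+1}}.
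\end{equation}
Then
\begin{equation}\label{f:main}
\sum_{\lambda\in Q}|R\cap(R+\lambda\mu_1)\cap\dots\cap(R+\lambda\mu_k)|
\le\Bigl(\frac{3k}2+1\Bigr)\bigl(|Q|^{\frac1{2k+1}}+1\bigr)^{k+1}|R|.
\end{equation}
}

This contains \cite[Theorem 1.1]{SV}. That statement has the same restriction on $|Q|$, the larger constant $4(k+1)$, the stronger requirement $p\ge4k|R|(|Q|^{1/(2k+1)}+1)$, and the extra assumption $|R|>k2^{2k+4}$. The choice $Q=R$ gives a bound for a single intersection.

\Head{Corollary}\label{c:main}
{\it Let $R$, $k$ and $\mu_1,\dots,\mu_k$ be as above. If $|R|\ge(3k)^{2k+1}$ and $p>(k+1)|R|^{1+\frac1{2k+1}}$, then
$$
|R\cap(R+\mu_1)\cap\dots\cap(R+\mu_k)|\le\Bigl(\frac{3k}2+1\Bigr)\bigl(|R|^{\frac1{2k+1}}+1\bigr)^{k+1}.
$$
}

Thus the intersection has $O_k(|R|^{\frac12+\frac1{4k+2}})$ elements, and the exponent approaches $1/2$ as the number of shifts grows.

The proof in \cite{SV} was streamlined, for a single intersection, in \cite{SSV} and \cite{V}. These papers also treat subgroups of different orders and polynomial maps, respectively. All three proofs have two stages. Write $t=|R|$ and $\mu_0=0$. First, a large linear system is solved to find a combination of the products $x^a\prod_j(x-\mu_j)^{tb_j}$ that vanishes to high order on the intersection. Second, a Wronskian is used to show that this combination is not zero.

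We show that the Wronskian makes the first stage unnecessary. We drop the factors $x^a$, impose no conditions on derivatives, and consider the combinations of the products $\prod_j(x-\mu_j)^{tb_j}$ that merely vanish on the set to be counted. This costs one linear condition for each coset in $Q$. The Wronskian of $n$ such combinations automatically vanishes to order $n$ on the set, while it has few roots other than the $\mu_j$.

Bounding common zeros by the Wronskian of a whole space of functions is an idea of P.~Corvaja and U.~Zannier \cite{CZ1}, \cite{CZ2}. Their estimate of $\gcd(u-1,v-1)$ corresponds to one shift and one coset. A version for two functions with several linear conditions, which accounts for omitted columns much as our Lemma \ref{l:roots} does, appears in the recent preprint \cite{M}. Our linear independence argument is that of \cite[Proposition 3.2]{SV}, in the easier case of constant coefficients. The contribution of this paper is to combine these ideas for arbitrarily many shifts and cosets, so that one elementary lemma gives the whole theorem. No outside result is used in the proofs.

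The paper is arranged as follows. Section \ref{s:W} contains the estimate for the roots of a Wronskian. It is applied in section \ref{s:ind} to prove linear independence, and again in section \ref{s:proof} to prove Theorem \ref{t:main}.

Throughout, polynomials belong to $\Z_p[x]$, linear independence is over $\Z_p$, and $f^{(i)}$ is the $i$-th formal derivative of $f$. Roots are counted with multiplicity. We write $[m]=\{1,\dots,m\}$.

\Sec{On the roots of Wronskians.}\label{s:W}

The Wronskian of polynomials $u_1,\dots,u_n$ is
$$
W(u_1,\dots,u_n)=\det\bigl(u_l^{(i)}\bigr)_{0\le i<n,\ 1\le l\le n}.
$$
It is multilinear and alternating in $u_1,\dots,u_n$. For any polynomial $h$ we have
\begin{equation}\label{f:factor}
W(hu_1,\dots,hu_n)=h^n\,W(u_1,\dots,u_n),
\end{equation}
since, by Leibniz's rule, the two matrices differ by a triangular factor with $h$ on the diagonal. The next fact is classical.

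\Head{Lemma}\label{l:nonzero}
{\it Linearly independent polynomials $u_1,\dots,u_n$ of degree less than $p$ have a nonzero Wronskian.}

\Proof
A change of basis multiplies the Wronskian by a nonzero constant, so we may assume that the $u_l$ are monic of degrees $d_1<\dots<d_n<p$. The coefficient of $x^{d_1+\dots+d_n-\binom n2}$ in the Wronskian is then
$$
\det\bigl(d_l(d_l-1)\cdots(d_l-i+1)\bigr)_{i,l}=\det\bigl(d_l^{\,i}\bigr)_{i,l}=\prod_{l<l'}(d_{l'}-d_l),
$$
which is nonzero in $\Z_p$. $\Box$

\Head{Lemma}\label{l:roots}
{\it Let $k\ge0$, let $\mu_0,\dots,\mu_k\in\Z_p$ be distinct, and let $f_1,\dots,f_m$ be divisors of a polynomial $G=\prod_{j=0}^k(x-\mu_j)^{e_j}$ of degree less than $p$. Let $u_1,\dots,u_n$ be linearly independent elements of the span of $f_1,\dots,f_m$. Then $W=W(u_1,\dots,u_n)$ is nonzero and has at most
$$
k\binom n2+(m-n)\deg G
$$
roots outside $\{\mu_0,\dots,\mu_k\}$.}

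\Proof
By Lemma \ref{l:nonzero}, $W\ne0$. Put $\Pi=\prod_{j=0}^k(x-\mu_j)$. Differentiation lowers the multiplicity of a root by at most one, so $f_l$ divides $\Pi^if_l^{(i)}$. The quotient has degree at most $(k+1)i-i=ki$.

For an $n$-element set $I\subseteq[m]$, let $W_I$ be the Wronskian of the polynomials $f_l$, $l\in I$. Multiply the row of $i$-th derivatives by $\Pi^i$, and take the factor $f_l$ out of its column. This gives
$$
\Pi^{\binom n2}\,W_I=P_I\prod_{l\in I}f_l,\qquad \deg P_I\le k\binom n2,
$$
for some polynomial $P_I$. By multilinearity, $W=\sum_Ic_IW_I$ with $c_I\in\Z_p$. Hence
$$
\Pi^{\binom n2}\,G^{m-n}\,W=f_1\cdots f_m\cdot H,\qquad\text{where}\quad
H=\sum_Ic_IP_I\prod_{l\in[m]\setminus I}\frac G{f_l}.
$$
Here $H$ is a nonzero polynomial of degree at most $k\binom n2+(m-n)\deg G$. Outside $\{\mu_0,\dots,\mu_k\}$, the polynomials $W$ and $H$ have the same roots with the same multiplicities. $\Box$

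\Sec{On linear independence of products of powers.}\label{s:ind}

Given distinct $\mu_0,\dots,\mu_k\in\Z_p$ and positive integers $t$ and $B$, consider the $B^{k+1}$ polynomials
\begin{equation}\label{f:prod}
f_b=\prod_{j=0}^k(x-\mu_j)^{tb_j},\qquad b=(b_0,\dots,b_k)\in\{0,\dots,B-1\}^{k+1}.
\end{equation}

\Head{Proposition}\label{p:ind}
{\it Let $k\ge0$, and suppose that
\begin{equation}\label{f:cond}
kB^{2k}<t,\qquad (k+1)t(B-1)<p.
\end{equation}
Then the polynomials (\ref{f:prod}) are linearly independent.}

\Proof
We use induction on $k$. For $k=0$ the polynomials have distinct degrees. Let $k\ge1$. Conditions (\ref{f:cond}) remain true with $k-1$ in place of $k$, so the $n=B^k$ polynomials $f_b$ with $b_k=0$ are independent. Denote their span by $V$.

A nontrivial relation among all the $f_b$ can be written as
$$
\sum_{c=0}^{B-1}(x-\mu_k)^{tc}\,v_c=0,
$$
where the $v_c\in V$ are not all zero. The first nonzero $v_c$ is then divisible by $(x-\mu_k)^t$. Complete it to a basis of $V$. Since $n<t$, the Wronskian of this basis has a column divisible by $(x-\mu_k)^{t-n+1}$.

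Now apply Lemma \ref{l:roots} to the points $\mu_0,\dots,\mu_{k-1}$, with $m=n$ and $G=\prod_{j<k}(x-\mu_j)^{t(B-1)}$. It gives $t-n+1\le(k-1)\binom n2$. Hence $t<kn^2=kB^{2k}$, contrary to (\ref{f:cond}). $\Box$

\Sec{The proof of the main theorem.}\label{s:proof}

The second application of Lemma \ref{l:roots} replaces Stepanov's construction.

\Head{Lemma}\label{l:count}
{\it Let $k,s,t,B$ be positive integers satisfying (\ref{f:cond}) and $st<B^{2k+1}$, and let $\mu_0,\dots,\mu_k\in\Z_p$ be distinct. Suppose that the vector
\begin{equation}\label{f:vector}
\bigl((a-\mu_0)^t,\dots,(a-\mu_k)^t\bigr)
\end{equation}
takes at most $s$ values as $a$ runs over a set $A\subseteq\Z_p\setminus\{\mu_0,\dots,\mu_k\}$. Then
$$
|A|\le\Bigl(\frac{3k}2+1\Bigr)B^{k+1}.
$$
}

\Proof
Put $m=B^{k+1}$ and $n=m-s$. From $kB^{2k}<t$ and $st<B^{2k+1}$ we get $s<B$. In particular $B\ge2$ and $n\ge B^k(B-1)$.

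The values $f_b(a)$ depend only on the vector (\ref{f:vector}). So vanishing on $A$ imposes at most $s$ linear conditions on the span of the polynomials (\ref{f:prod}). By Proposition \ref{p:ind} this span has dimension $m$, and therefore it contains $n$ linearly independent polynomials vanishing on $A$. By (\ref{f:factor}), their Wronskian is divisible by $(x-a)^n$ for every $a\in A$. Lemma \ref{l:roots} with $G=\prod_{j=0}^k(x-\mu_j)^{t(B-1)}$ now gives
$$
n|A|\le k\binom n2+s(k+1)t(B-1).
$$
Dividing by $n$, we obtain
$$
|A|\le\frac{kn}2+\frac{(k+1)st}{B^k}\le\frac k2B^{k+1}+(k+1)B^{k+1}.\quad\Box
$$

{\bf Proof of Theorem \ref{t:main}.}
We may assume that $Q$ is nonempty. Put
$$
\mu_0=0,\qquad t=|R|,\qquad s=|Q|/t,\qquad B=\bigl\lfloor|Q|^{\frac1{2k+1}}\bigr\rfloor+1.
$$
Then $st<B^{2k+1}$ and $B\le|Q|^{1/(2k+1)}+1$. Hence the two inequalities (\ref{f:hyp}) imply the two inequalities (\ref{f:cond}).

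Let $A$ be the set of $a\in\Z_p$ for which there is $\lambda\in Q$ with $\lambda(a-\mu_j)\in R$ for all $j=0,\dots,k$. Such an $a$ differs from every $\mu_j$, and its vector (\ref{f:vector}) equals $(\lambda^{-t},\dots,\lambda^{-t})$. This vector depends only on the coset $\lambda R$, so it takes at most $s$ values. Thus Lemma \ref{l:count} applies to $A$.

The sum in (\ref{f:main}) counts the pairs $(\lambda,r)\in Q\times R$ with $r-\lambda\mu_j\in R$ for all $j$. The map $(\lambda,r)\mapsto(r/\lambda,r)$ sends these pairs injectively into $A\times R$. So the sum is at most
$$
|A|\,|R|\le\Bigl(\frac{3k}2+1\Bigr)B^{k+1}|R|\le\Bigl(\frac{3k}2+1\Bigr)\bigl(|Q|^{\frac1{2k+1}}+1\bigr)^{k+1}|R|.\quad\Box
$$

{\bf Proof of Corollary \ref{c:main}.}
Take $Q=R$. Multiplication by $\lambda\in R$ preserves $R$, so all $|R|$ terms of the sum in (\ref{f:main}) are equal. It remains to check the first inequality in (\ref{f:hyp}). With $\beta=|R|^{1/(2k+1)}\ge3k$, it is equivalent to $k(\beta+1)^{2k}<|R|$, and indeed
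$$
k(\beta+1)^{2k}\le ke^{2/3}\beta^{2k}<\beta^{2k+1}=|R|.\quad\Box
$$

\Note
Lemma \ref{l:count} does not require the coordinates of the vector (\ref{f:vector}) to be equal. Like \cite[Lemma 4.1]{SV}, it therefore also applies to sets of the form $\xi_0R\cap(\xi_1R+\mu_1)\cap\dots\cap(\xi_kR+\mu_k)$ with $\xi_j\in\Z_p^*$, and to unions of $s$ such sets.

\Note
In the proof of Lemma 4.1 in the arXiv version of \cite{SV}, the degree of the polynomial $P_{n,a,b,\vec c}$ is bounded by $a+n$, whereas in general it is $a+kn$. This matters only for the dependence of the constants on $k$. The papers \cite{SSV} and \cite{V} use the larger degree and obtain constants quadratic in $k$. The proof above confirms that the constant stated in \cite{SV}, which is linear in $k$, is valid.

\end{document}
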